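\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A direct proof of the prime geodesic theorem in square mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the square mean bound of Balog--Bir\'o--Harcos--Maga in the prime geodesic theorem for $\PSL_2(\ZZ)$, and of its short interval version. The proof uses neither Selberg's trace formula nor symmetric square $L$-functions.
\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 11L05}

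\keywords{Prime geodesic theorem, Kloosterman sums, spectral large sieve}

\maketitle

\section{Introduction}

This note simplifies the proof that the prime geodesic theorem holds with exponent $7/12+\eps$ on average. Write $\Gamma:=\PSL_2(\ZZ)$ and
\[\Psi_\Gamma(X):=\sum_{NP\leq X}\log NP_0,\]
where $P$ runs over the hyperbolic conjugacy classes of $\Gamma$, $NP$ is the norm of $P$, and $P_0$ is the primitive class of which $P$ is a power. Selberg's trace formula gives $\Psi_\Gamma(X)=X+O(X^{3/4})$. Up to $\eps$, the exponent was reduced to $35/48$ by Iwaniec~\cite{Iw}, to $7/10$ by Luo--Sarnak~\cite{LuSa}, to $71/102$ by Cai~\cite{Ca}, and to $25/36$ by Soundararajan--Young~\cite{SoYo}. Recent preprints of Acosta Reche~\cite{Ac} and Kaneko~\cite{Ka} reach $0.6935\ldots$ and $9/13$, while $1/2$ is expected. In square mean, Cherubini--Guerreiro~\cite{ChGu} obtained $5/8$, and Balog--Bir\'o--Harcos--Maga~\cite[Th.~1]{BBHM} obtained $7/12$. The latter is the result we reprove.

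\begin{theorem}\label{thm1} For all $A>2$ and $\eps>0$,
\[\frac{1}{A}\int_A^{2A}\left|\Psi_\Gamma(X)-X\right|^2dX\ll_\eps A^{7/6+\eps}.\]
\end{theorem}

The original proof passes from geodesics to the sum $\sum_j X^{it_j}$ over the Laplace spectrum, and from there to Kloosterman sums. The first passage needs Iwaniec's explicit formula, hence Selberg's trace formula. The second needs harmonic weights to be inserted, and this brings in symmetric square $L$-functions, the Hoffstein--Lockhart bound, and the Luo--Sarnak second moment. Weyl's law and an unsmoothing argument are used as well. We need none of these, because we go from geodesics to Kloosterman sums directly, by the class number formula. After that, our tools are Weil's bound, Kuznetsov's formula, and the standard mean value estimates \eqref{sieve} and \eqref{meanvalue} for Fourier coefficients.

With a few more lines, the same argument gives the short interval result \cite[Th.~2]{BBHM}.

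\begin{theorem}\label{thm2} For all $A>2$, $A^{-1/2}\leq\eta\leq 1/2$, and $\eps>0$,
\[\frac{1}{A}\int_A^{2A}\left|\Psi_\Gamma(X)-\Psi_\Gamma(X-\eta X)-\eta X\right|^2dX\ll_\eps A^{5/4+\eps}\eta^{1/2}.\]
\end{theorem}

\begin{remark} The direct link between geodesics and the Kloosterman sums $S(k^2,1;q)$ is due to Soundararajan--Young~\cite[Th.~1.3]{SoYo}. They noted that the convergence of their formula is delicate, and suggested looking for approximate versions; \eqref{error} below is one. Spectral expansions for smooth sums of the underlying $L$-series were found by Balkanova--Frolenkov~\cite{BaFr}, see also \cite{BFR}. Our two main estimates also have precedents: \eqref{arithmetic} follows the idea of \cite[Lemma~4.2]{ChGu}, while \eqref{spectral} combines the integration over $X$ from \cite[\S3]{BBHM} with the orthogonality of Hecke eigenvalues at squares that underlies the second moment in \cite{LuSa}. Both are proved here. The new point is that they apply to two ranges of $k$ in a single sum, which represents the error term itself.
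\end{remark}

In Section~\ref{section2}, we express the error term through Kloosterman sums. Section~\ref{section3} bounds a smooth piece of this expression in square mean, and Section~\ref{section4} adds up the pieces. Throughout, $\eps>0$ is small and may change from line to line, implied constants may depend on it, and
\[e(x):=e^{2\pi ix},\qquad \|F\|_N:=\left(\frac1N\int_N^{2N}|F(x)|^2\,dx\right)^{1/2}.\]

\section{Reduction to Kloosterman sums}\label{section2}

For an integer $n\geq 3$, put $\delta:=n^2-4$, and consider Zagier's $L$-series \cite{Za} and its completion,
\[L(s,\delta):=\sum_{dl^2=\delta}l^{1-2s}L(s,\chi_d),\qquad \Lambda(s,\delta):=(\delta/\pi)^{s/2}\,\Gamma(s/2)L(s,\delta).\]
Here $d$ runs over discriminants, and $\chi_d$ is the Kronecker symbol. We quote three identities, whose short proofs can be found in \cite[Lemma~2.1, Prop.~2.2, Lemma~2.3]{SoYo}. The first is the functional equation $\Lambda(s,\delta)=\Lambda(1-s,\delta)$. Since $\delta$ is not a square, this function is entire, and it decays rapidly in vertical strips. The second is Dirichlet's class number formula in the form given by Kuznetsov and Bykovskii,
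\begin{equation}\label{classnumber}
\Psi_\Gamma(x^2)=2\sum_{3\leq n\leq x+1/x}\Lambda(1,n^2-4),\qquad x\geq 1.
\end{equation}
The third is the finite Fourier expansion of the Dirichlet coefficients: for $\Re s\geq 3$, say,
\begin{equation}\label{dirichlet}
L(s,n^2-4)=\zeta(2s)\sum_{q=1}^\infty\frac{r_q(n)}{q^s},\qquad r_q(n):=\frac1q\sum_{k\bmod q}S(k^2,1;q)\,e\left(\frac{kn}{q}\right).
\end{equation}
As a function on $\ZZ$, $r_q$ is even, $q$-periodic, and bounded by $q$. Its mean value is $S(0,1;q)/q=\mu(q)/q$.

As usual, the functional equation turns $\Lambda(1,\delta)$ into a rapidly convergent series. Let
\[g(u):=\frac1{2\pi i}\int_{(3)}\pi^{-s/2}\,\Gamma(s/2)\,\zeta(2s)\left(\frac1{s-1}+\frac1s\right)u^s\,ds,\qquad u>0.\]
Then
\begin{equation}\label{series}
\Lambda(1,\delta)=\frac1{2\pi i}\int_{(3)}\Lambda(s,\delta)\left(\frac1{s-1}+\frac1s\right)ds=\sum_{q=1}^\infty r_q(n)\,g\bigl(\sqrt\delta/q\bigr),
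\end{equation}
because the integrand changes sign under $s\mapsto 1-s$, and its residues add up to $2\Lambda(1,\delta)$. The function $g$ is real. Moving its contour to $\Re s=\eps$ gives $g(u)=\zeta(2)u+O(u^\eps)$ for all $u>0$. Moving it to $\Re s=6$ and to $\Re s=1/2$, we see that both $W_1(u):=g(u)/u$ and $W_2(u):=g'(u)$ satisfy
\begin{equation}\label{weights}
W(u)\ll\min(u^5,1),\qquad u^jW^{(j)}(u)\ll_j\min(u^5,u^{-1/2})\quad(j\geq 1).
\end{equation}
In particular, replacing $\sqrt\delta$ by $n$ in \eqref{series} costs $\ll n^{-1}\sum_q\min((n/q)^5,1)\ll1$. Each term of \eqref{classnumber} is $O(n^{1+\eps})$, as $L(1,\chi_d)\ll\log d$. Therefore
\begin{equation}\label{doublesum}
\Psi_\Gamma(x^2)=2\sum_{q=1}^\infty\ \sum_{1\leq n\leq x}r_q(n)\,g(n/q)+O(x^{1+\eps}),\qquad x\geq1.
\end{equation}

We evaluate the inner sum by partial summation. For $x>0$, let
\begin{equation}\label{fourier}
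B_q(x):=\frac{r_q(0)}2+\sum_{1\leq n\leq x}r_q(n)-\frac{\mu(q)}{q}x\ \sim\ \sum_{k=1}^\infty\frac{S(k^2,1;q)}{\pi k}\sin\frac{2\pi kx}{q}.
\end{equation}
Away from the integers, $B_q$ extends to an odd $q$-periodic function of size $O(q^2)$. The right hand side is its Fourier series, because by \eqref{dirichlet} the $k$-th Fourier coefficient of $dB_q$ is $S(k^2,1;q)/q$ for $k\neq0$. The inner sum in \eqref{doublesum} equals
\[\frac{\mu(q)}q\int_0^xg(u/q)\,du+B_q(x)g(x/q)-\frac1q\int_0^xB_q(u)g'(u/q)\,du,\]
and $\sum_q\mu(q)q^{-1}g(u/q)=u+O(u^\eps)$ by our asymptotic formula for $g$. Hence, for $x\geq1$,
\begin{equation}\label{error}
E(x):=\Psi_\Gamma(x^2)-x^2=2xF_1(x)-2\int_0^xF_2(u)\,du+O(x^{1+\eps}),\qquad F_i(x):=\sum_{q=1}^\infty\frac{B_q(x)}{q}\,W_i\left(\frac xq\right).
\end{equation}

\section{Sums of Kloosterman sums in square mean}\label{section3}

We shall insert \eqref{fourier} into $F_i$ and sort the terms by the size $T$ of the phase $kx/q$. This leads to the sums
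\[G_k(x)=G_k(x;T,w):=\sum_{q=1}^\infty\frac{S(k^2,1;q)}{q}\,w\left(\frac{kx}{qT}\right)e\left(\frac{kx}{q}\right).\]

\begin{theorem}\label{thm3} Let $N,K\geq1$ and $T>0$. Let $w:(0,\infty)\to\CC$ be smooth and supported in $[1,2]$, with $|w^{(j)}|\leq1$ for $0\leq j\leq3$. Then
\[\Biggl\|\sum_{k\leq K}\frac{G_k}{k}\Biggr\|_N\ll(N+T)^\eps\left(1+\frac KT\right)^2\Delta(T),\qquad
\Delta(T):=\min\left(T^{1/2},\,1+(N/T)^{1/4}\right).\]
\end{theorem}

Put $U:=K+T$. We shall prove the following two bounds, in which the $a_k\in\CC$ are arbitrary:
\begin{align}
\label{arithmetic}\|G_k\|_N^2&\ll\left(\frac{kN}{T}\right)^\eps\left(1+\frac{kN}{T^2}\right),\\
\label{spectral}\Biggl\|\sum_{k\leq K}a_kG_k\Biggr\|_N^2&\ll\frac{U^{2+\eps}}{T}\sum_{k\leq K}|a_k|^2,\qquad T\leq N.
\end{align}
Let us first see that they imply the theorem. If $T>N$, then $kN/T^2\leq K/T$ for $k\leq K$, and \eqref{arithmetic} suffices by the triangle inequality. If $T\leq N$, we split the sum at $K_0:=T^{3/2}N^{-1/2}$. By \eqref{spectral}, the part with $k>K_0$ has squared norm
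\[\ll\frac{U^{2+\eps}}{T}\min\left(1,\frac1{K_0}\right)=U^\eps\left(1+\frac KT\right)^2\min\left(T,(N/T)^{1/2}\right).\]
Terms with $k\leq K_0$ exist only when $T\geq N^{1/3}$. For them $1+kN/T^2\leq1+(N/T)^{1/2}\ll\Delta(T)^2$, so \eqref{arithmetic} suffices again.

For \eqref{arithmetic}, put $Q:=kN/T$. When $N\leq x\leq2N$, only $Q/2\leq q\leq 2Q$ contribute to $G_k(x)$, so we may assume $Q\geq1/2$. We square out and apply Weil's bound $|S(k^2,1;q)|\leq\tau(q)q^{1/2}$, see \cite[Cor.~11.12]{IwKo}. The $x$-integral attached to a pair $q,q'$ has frequency $k/q-k/q'$, and its amplitude has size and total variation $O(1)$. Estimating it trivially or by one partial integration, we get
\[\|G_k\|_N^2\ll Q^{-1+\eps}\sum_{Q/2\leq q,q'\leq2Q}\frac1{1+T|q-q'|/Q}\ll Q^{2\eps}\left(1+\frac QT\right),\]
which is \eqref{arithmetic}.

For \eqref{spectral}, we recall three classical results. Let $\xi$ run over the following automorphic forms for $\Gamma$, with normalized Hecke eigenvalues $\lambda_\xi(m)$ and with the indicated measure $d\xi$:
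\begin{itemize}
\item an orthonormal Hecke basis of Maass cusp forms $\sqrt y\sum_{n\neq0}\rho_\xi(n)K_{it_\xi}(2\pi|n|y)e(nx)$, each of mass $|\rho_\xi(1)|^2/\cosh(\pi t_\xi)$; here $t_\xi>0$, as the cuspidal Laplace eigenvalues of $\Gamma$ exceed $1/4$;
\item the Eisenstein series with spectral parameter $t_\xi=t>0$, with density $(2/\pi)|\zeta(1+2it)|^{-2}\,dt$;
\item the holomorphic cuspidal Hecke eigenforms with first coefficient $1$, a form of weight $\kappa_\xi=\kappa$ having mass $4\Gamma(\kappa)(4\pi)^{-\kappa}/\langle\xi,\xi\rangle$.
\end{itemize}
For $f\in C_c^\infty(0,\infty)$ and $m\geq1$, Kuznetsov's formula (\cite[Th.~2]{Ku}, \cite[Th.~2.3]{Mo}) states that
\begin{equation}\label{kuznetsov}
\sum_{q=1}^\infty\frac{S(m,1;q)}{q}f\left(\frac{4\pi\sqrt m}{q}\right)=\int\lambda_\xi(m)\hat f(\xi)\,d\xi.
\end{equation}
Here, in terms of $f^*(\nu):=\int_0^\infty J_\nu(y)f(y)\,dy/y$, we have
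\[\hat f(\xi):=\frac{\pi i}{2}\cdot\frac{f^*(2it_\xi)-f^*(-2it_\xi)}{\sinh(\pi t_\xi)}\qquad\text{or}\qquad\hat f(\xi):=i^{\kappa_\xi}f^*(\kappa_\xi-1),\]
according as $\xi$ is non-holomorphic or holomorphic. The large sieve of Deshouillers--Iwaniec~\cite[Th.~2]{DeIw} states that, for $H,M\geq1$ and $b_m\in\CC$,
\begin{equation}\label{sieve}
\int_{t_\xi\leq H\text{ or }\kappa_\xi\leq H}\Biggl|\sum_{m\leq M}b_m\lambda_\xi(m)\Biggr|^2d\xi\ll M^\eps(H^2+M)\sum_{m\leq M}|b_m|^2.
\end{equation}
Finally, for $H\geq2$, the Maass cusp forms with $t_\xi\leq H$ have total mass $H^2/\pi^2+O(H\log H)$ by \cite[Th.~6]{Ku}. Together with the classical bound $1/\zeta(1+2it)\ll\log(1+t)$ for $t>0$, this gives
\begin{equation}\label{meanvalue}
\int_{h-1<t_\xi\leq h}\frac{d\xi}{t_\xi\tanh(\pi t_\xi)}\ll h^\eps,\qquad h=1,2,\dotsc.
\end{equation}

We apply \eqref{kuznetsov} with $m=k^2$ and $f(y):=w\bigl(\frac{xy}{4\pi T}\bigr)e\bigl(\frac{xy}{4\pi}\bigr)$. This test function does not depend on $k$, so
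\begin{equation}\label{expansion}
\sum_{k\leq K}a_kG_k(x)=\int a(\xi)\hat f(\xi)\,d\xi,\qquad a(\xi):=\sum_{k\leq K}a_k\lambda_\xi(k^2).
\end{equation}
Since $T\leq N\leq x$, the power series of $J_\nu$ is all we need to know about Bessel functions. It yields
\begin{equation}\label{bessel}
f^*(\nu)=\sum_{\ell=0}^\infty\frac{(-1)^\ell\,I(\nu+2\ell)}{\ell!\,\Gamma(\nu+\ell+1)}\left(\frac{2\pi T}{x}\right)^{\nu+2\ell},\qquad
I(s):=\int_0^{\log2}w(e^v)\,e(Te^v)\,e^{sv}\,dv.
\end{equation}
For $\sigma\geq0$ and real $t$, we have
\begin{equation}\label{corput}
I(\sigma+it)\ll3^\sigma\,T^{-1/2}(1+|t|/U)^{-2}.
\end{equation}
Indeed, the phase $2\pi Te^v+tv$ has second derivative at least $2\pi T$, and the amplitude $w(e^v)e^{\sigma v}$ has size and total variation $O(3^\sigma)$. So the second derivative test \cite[Lemma~4.4]{Ti} gives $I(\sigma+it)\ll3^\sigma T^{-1/2}$. For $|t|>U$, we first integrate by parts twice against $e^{itv}$. This keeps the phase, and the new amplitude has size and total variation $\ll(1+\sigma)^32^\sigma(1+T)^2t^{-2}\ll3^\sigma U^2t^{-2}$.

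Consider the holomorphic forms of weight $\kappa$ in \eqref{expansion}. For them $\hat f(\xi)\ll T^{-1/2}(6\pi)^\kappa/\Gamma(\kappa)$ by \eqref{bessel} and \eqref{corput}. The integral of $|a(\xi)|$ over them is $\ll\kappa^2K^{1+\eps}(\sum|a_k|^2)^{1/2}$, by the Cauchy--Schwarz inequality and \eqref{sieve} with $M=1$ and $M=K^2$. After summing over $\kappa$, their contribution is admissible for \eqref{spectral}, even pointwise in $x$.

For the remaining forms we use the average over $x$, through the inequality
\begin{equation}\label{orthogonality}
\left\|\int c(\xi)\,x^{\mp2it_\xi}\,d\xi\right\|_N^2\ll\iint\frac{|c(\xi)c(\xi')|}{1+|t_\xi-t_{\xi'}|^2}\,d\xi\,d\xi'
\ll\sum_{h=1}^\infty\Biggl(\int_{h-1<t_\xi\leq h}|c(\xi)|\,d\xi\Biggr)^2.
\end{equation}
It holds for any integrable $c$: majorize the indicator of $[N,2N]$ by a fixed smooth bump function of $x/N$, square out, and integrate by parts twice. By \eqref{bessel}, the non-holomorphic part of \eqref{expansion} is a sum, over $\ell\geq0$ and both signs, of terms $(T/x)^{2\ell}\int c_\ell^\pm(\xi)x^{\mp2it_\xi}\,d\xi$ with $c_\ell^\pm$ independent of $x$. From \eqref{corput} and
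\[|\sinh(\pi t)\,\Gamma(1+\ell\pm2it)|^2\geq|\sinh(\pi t)\,\Gamma(1+2it)|^2=\pi t\tanh(\pi t),\]
we get
\[c_\ell^\pm(\xi)\ll\frac{(6\pi)^{2\ell}}{\ell!}\cdot\frac{T^{-1/2}}{(1+t_\xi/U)^2}\cdot\frac{|a(\xi)|}{\sqrt{t_\xi\tanh(\pi t_\xi)}}.\]
We apply \eqref{orthogonality} to each term, then the Cauchy--Schwarz inequality with \eqref{meanvalue}, and we add up the norms. The squared norm of the non-holomorphic part is thus
\[\ll\frac1T\sum_{h=1}^\infty\frac{h^\eps}{(1+h/U)^4}\int_{h-1<t_\xi\leq h}|a(\xi)|^2\,d\xi\ll\frac{U^{2+\eps}}T\sum_{k\leq K}|a_k|^2,\]
where the last step is \eqref{sieve} with $M=K^2$ and $H=U,2U,4U,\dotsc$. This establishes \eqref{spectral}, and with it Theorem~\ref{thm3}.

\section{The error term in long and short intervals}\label{section4}

We begin with Theorem~\ref{thm1}. Let $(F,W)$ be either of the pairs $(F_i,W_i)$ in \eqref{error}, and let $N\geq1$. Define $F^\flat$ like $F$, but with the Fourier series \eqref{fourier} truncated to $k\leq N^2$. By Parseval's identity and $|S(k^2,1;q)|\leq q$, the omitted part of $B_q$ has square mean $O(q^2/N^2)$ over a period. So Minkowski's inequality and \eqref{weights} give
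\begin{equation}\label{truncation}
\left(\frac1N\int_0^{2N}|F(x)-F^\flat(x)|^2\,dx\right)^{1/2}\ll\frac1N\sum_{q=1}^\infty\left(1+\frac qN\right)^{1/2}\min\left(\frac{N^5}{q^5},1\right)\ll1.
\end{equation}
Fix a smooth real function $\omega$ supported in $[1,\sqrt2]$ with $\int_0^\infty\omega(u)\,du/u=1$. Since $W(0+)=0$,
\[W\left(\frac xq\right)=\int_0^\infty\!\!\int_k^\infty w_{K,T}\left(\frac{kx}{qT}\right)\frac{dK}K\,\frac{dT}T,\qquad\text{where}\qquad
w_{K,T}(u):=\omega(u)\,\frac{uT}K\,W'\left(\frac{uT}K\right).\]
The integrand vanishes for $T>kx/q$, and Kloosterman sums are real. Hence, for $0<x\leq2N$,
\begin{equation}\label{decomposition}
F^\flat(x)=\frac1\pi\,\Im\int_0^{2N^3}\!\!\int_1^\infty\sum_{k\leq\min(K,N^2)}\frac{G_k(x;T,w_{K,T})}{k}\,\frac{dK}K\,\frac{dT}T,
\end{equation}
the sums and integrals being absolutely convergent by \eqref{weights}. The same bounds show that
\[w_{K,T}^{(j)}\ll_j\min\left((T/K)^5,(T/K)^{-1/2}\right),\qquad j\geq0.\]
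The integral of this minimum against $(1+K/T)^2\,dK/K$ is $O(1)$. Therefore \eqref{truncation}, \eqref{decomposition}, Minkowski's inequality, and Theorem~\ref{thm3} yield
\begin{equation}\label{final}
\|F\|_N\ll1+N^\eps\int_0^{2N^3}\Delta(T)\,\frac{dT}T\ll N^{1/6+2\eps},\qquad N\geq1,
\end{equation}
upon splitting the integral at $T=N^{1/3}$.

By \eqref{weights} and $B_q\ll q^2$, the function $F_2$ is bounded on $(0,1]$. So \eqref{final}, applied on dyadic intervals, gives $\int_0^x|F_2(u)|\,du\ll x^{7/6+\eps}$ for $x\geq1$. Now \eqref{error} and \eqref{final} show that $\|E\|_N\ll N^{7/6+\eps}$. Theorem~\ref{thm1} follows on substituting $X=x^2$ and $N=A^{1/2}$.

We turn to Theorem~\ref{thm2}. Put $N:=A^{1/2}$ and $\theta:=\sqrt{1-\eta}$, so that $\eta N\geq1$, $N\geq2$, and $\theta\geq1/\sqrt2$. It is enough to show that $\|E(x)-E(\theta x)\|_N\ll N^{1+\eps}(\eta N)^{1/4}$. By \eqref{error}, for $N\leq x\leq2N$,
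\[\frac{E(x)-E(\theta x)}{2x}=\bigl(F_1(x)-F_1(\theta x)\bigr)+(1-\theta)F_1(\theta x)-\int_\theta^1F_2(ux)\,du+O(N^\eps).\]
The second and third terms have norm $\ll\eta N^{1/6+\eps}\leq N^\eps(\eta N)^{1/4}$ by \eqref{final}. For the first term, we use \eqref{truncation} and \eqref{decomposition} at $x$ and at $\theta x$. When $T>1/\eta$, we apply Theorem~\ref{thm3} to the two sums separately, with $N$ and $\theta N$. When $T\leq1/\eta$, we write
\[G_k(x;T,w)-G_k(\theta x;T,w)=G_k(x;T,\tilde w),\qquad\tilde w(u):=w(u)-w(\theta u)\,e\bigl((\theta-1)Tu\bigr).\]
For $w=w_{K,T}$, the function $\tilde w$ is supported in $[1,2]$, and its derivatives obey the same bounds as those of $w$, with an extra factor $\eta(1+T)$. Consequently,
\[\|F_1(x)-F_1(\theta x)\|_N\ll1+N^\eps\int_0^{2N^3}\min\bigl(1,\eta(1+T)\bigr)\,\Delta(T)\,\frac{dT}T\ll N^{2\eps}(\eta N)^{1/4},\]
because $\min(1,\eta(1+T))\Delta(T)$ is at most $T^{1/2}$ for $T\leq1$, and at most $1+(2\eta N)^{1/4}$ for $T\geq1$. This proves Theorem~\ref{thm2}.

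\end{document}
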